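# A short proof of the Becher–Bugeaud–Slaman theorem on simply normal numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becher, Bugeaud and Slaman determined the possible sets of bases to which a real number is simply normal, and showed that each possibility occurs on a set of Hausdorff dimension 1. We give a short, self-contained proof. One explicit cosine bias on independent digits replaces their combinatorial construction. The bias is applied only in widely separated windows of digits. As a result, Schmidt's estimate for trigonometric products is not needed, and a single mass bound gives both the dimension and the simple normality between the windows.

## 1. Introduction

A *base* is an integer $r\ge2$. A real number is *simply normal* to base $r$ if every digit has frequency $1/r$ in its base-$r$ expansion. Let $\mathcal S=\{2,3,5,6,7,10,\dots\}$ be the set of bases that are not perfect powers. Every base is uniquely of the form $s^m$ with $s\in\mathcal S$ and $m\ge1$.

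**Theorem** (Becher, Bugeaud and Slaman [1]). *For each $s\in\mathcal S$, let $M(s)$ be a set of positive integers that is closed under taking divisors, and is either finite (possibly empty) or the set of all positive integers. Let $X$ be the set of real numbers $x$ such that, for all $s\in\mathcal S$ and $m\ge1$,*
$$x\text{ is simply normal to base }s^m\iff m\in M(s).$$
*Then $X$ has Hausdorff dimension $1$. In particular, $X$ is not empty.*

### Previous work

Cassels [5] and Schmidt [14] showed that normality to one base does not imply normality to another. Schmidt [15] proved that normality can be prescribed freely on the classes of multiplicatively dependent bases, and Pollington [13] proved that the resulting sets have dimension 1. Brown, Moran and Pearce [4] treated these questions with Riesz products. Becher and Slaman [3] strengthened non-normality to the failure of simple normality. Hertling [6] showed that simple normality to base $r$ implies simple normality to base $b$ only when $r$ is a power of $b$. Long [11] showed that the condition on infinite $M(s)$ is necessary.

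To my knowledge, the proof in [1] is the only previous proof of the full theorem. It uses twenty numbered auxiliary statements, and has three parts.

1. A combinatorial construction, based on a counting theorem of Haiman, gives blocks that are balanced in some powers of $s$ and unbalanced in another.
2. The other bases are controlled by exponential sums, using LeVeque's inequality and Schmidt's power-saving estimate [15, Hilfssatz 5], which is quoted without proof. Versions of that estimate remain central in recent work such as [2].
3. A nested-interval recursion tracks changes of base and carries. It is then analysed again, with a theorem of Eggleston, to obtain the dimension.

### What is new

The contribution here is the proof, which simplifies all three parts.

1. The combinatorics is replaced by formula (3) and the sum of a geometric series.
2. For the other bases we need only convergence in mean, with no rate. We deduce it directly from the irrationality of $\log r/\log s$.
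3. The stages are combined by multiplying densities, so no changes of base or carries occur. One inequality, (9), gives both the dimension and the simple normality between stages.

We use no result from the papers cited above. The authors of [1] also remark that their construction is effective. That remark is not part of the theorem, and we do not pursue it.

Several ideas are borrowed. Second moments of Weyl sums for measures with independent digits go back to [5, 14], and treating each excluded base infinitely often goes back to [15]. Our density is a digital analogue of the Riesz products in [4]. Averaging a Fourier transform along the rotation by $\log r/\log s$ is an elementary case of an idea of Hochman [7], related to work of Hochman and Shmerkin [8]. Multiplying densities of rapidly decreasing period is a classical device; see, for example, Kaufman [10].

## 2. Notation and three textbook facts

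Call $s^m$ *good* if $m\in M(s)$, and *bad* otherwise. We work in $[0,1)$ with Lebesgue measure $\lambda$. The letter $I$ denotes a subinterval and $|I|$ its length. Step functions have finitely many steps, and $e(y)=\exp(2\pi iy)$. Put
$$D_r(x,K)=\max_{0\le d<r}\Bigl|\#\{1\le k\le K:\text{ the $k$th base-$r$ digit of $x$ is }d\}-\frac Kr\Bigr|.$$
Thus $x$ is simply normal to base $r$ if and only if $D_r(x,K)=o(K)$. As a function of $x$, $D_r(x,K)$ is constant on each interval $[ar^{-K},(a+1)r^{-K})$. It changes by at most 1 when $K$ increases by 1.

**Weyl's criterion.** Let $F$ be real, 1-periodic and Riemann integrable, and let $\delta>0$. There are $C$ and $H$ such that, for all $K$ and all real $y_0,\dots,y_{K-1}$,
$$\Bigl|\sum_{k<K}F(y_k)-K\int_0^1F\Bigr|\le\delta K+C\sum_{h=1}^H\Bigl|\sum_{k<K}e(hy_k)\Bigr|.\tag{1}$$
This follows by placing $F$ between two trigonometric polynomials whose integrals differ by at most $\delta$. In particular, if $\alpha$ is irrational, then $\frac1K\sum_{k<K}F(\beta+k\alpha)\to\int_0^1F$ *uniformly in $\beta$*, because the geometric sums on the right of (1) are then bounded independently of $\beta$ and $K$.

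**Hoeffding's inequality** [9]. Under $\lambda$ the base-$r$ digits are independent and uniform, so
$$\lambda\{x:D_r(x,K)>\delta K\}\le 2r\exp(-2\delta^2K).\tag{2}$$

**The mass distribution principle** (see [12]). If $\mu$ is a finite Borel measure with $\mu(I)\le C|I|^\gamma$ for all sufficiently short intervals $I$, then every set of positive $\mu$-measure has Hausdorff dimension at least $\gamma$.

## 3. Biasing one bad base

**Proposition.** *Let $b$ be a bad base and let $\varepsilon>0$. There are $\eta>0$ and probability measures $\nu_N$ $(N\ge1)$ on $[0,1)$, whose densities $g_N$ are step functions, with the following properties.*

**(a)** *$g_N\le2^{\varepsilon N}$, and $\bigl|\nu_N(I)-|I|\bigr|\le2^{-N}$ for every interval $I$.*

**(b)** *$\nu_N\{x:D_b(x,2N)\ge\eta N\}\to1$ as $N\to\infty$.*

**(c)** *For every good base $r$, $\displaystyle\int\max_{K\le L}D_r(x,K)\,d\nu_N(x)=o(L)$ as $L\to\infty$, uniformly in $N$.*

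*Proof.* Write $b=s^n$ with $s\in\mathcal S$. Since $n\notin M(s)$, the set $M(s)$ is finite and $n$ divides none of its elements. Fix a prime $p$ larger than $n$, than $2/\varepsilon$, and than every element of $M(s)$.

Let $x_1,x_2,\dots$ be the base-$s$ digits of $x$. Let $J_N$ be the set of multiples of $p$ in $(N,2N]$. Put $\psi(0)=1$, $\psi(1)=-1$, and $\psi(d)=0$ for all other digits $d$. Define
$$g_N(x)=\prod_{j\in J_N}\Bigl(1+\cos\Bigl(\frac{2\pi j}n\Bigr)\psi(x_j)\Bigr).\tag{3}$$
Each factor is nonnegative, has mean 1 and depends on its own digit. So $\nu_N=g_N\lambda$ is a probability measure under which the digits $x_j$ are independent, and $x_j$ is uniform for $j\notin J_N$. We write $\mathbb E$ for expectation under $\nu_N$.

There are at most $2N/p\le\varepsilon N$ factors, each at most 2. Moreover $g_N$ has period $s^{-N}\le2^{-N}$, and has mean 1 over each period. This proves (a).

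**Step 1: powers of $s$.** Let $m<p$. A digit in base $s^m$ is a word $w_1\dots w_m$ in base $s$. Extend this word periodically, so that $w_{j+m}=w_j$. Let $Z$ be the number of its occurrences among the first $K$ base-$s^m$ digits of $x$.

Then $Z$ is a sum of $K$ independent indicators, one for each block of $m$ positions. Each block contains at most one element of $J_N$. Hence
$$\operatorname{Var}Z\le K,\qquad \mathbb EZ-\frac K{s^m}=\frac1{s^m}\sum_{j\in J_N,\ j\le Km}\cos\Bigl(\frac{2\pi j}n\Bigr)\psi(w_j).\tag{4}$$

First take $m=n$ and $K=2N$. Choose $w_j=0$ if $\cos(2\pi j/n)\ge0$, and $w_j=1$ otherwise. Every term of the sum in (4) is then nonnegative, and the terms with $pn\mid j$ equal 1. So $\mathbb EZ-2N/b\ge\lfloor N/(pn)\rfloor/b$. Chebyshev's inequality gives (b) with $\eta=1/(2pnb)$.

Next take $m\in M(s)$, with any word and any $K$. Split the sum in (4) according to $j\bmod m$. In each part $\psi(w_j)$ is constant, and $j$ runs through an arithmetic progression of difference $pm$. The cosines therefore add up to the real part of a geometric sum with ratio $e(pm/n)$. This ratio is not 1, because $n\nmid m$ and $\gcd(n,p)=1$. So the sum in (4) is bounded independently of $K$ and $N$. Using the variance bound and summing over the $s^m$ words, we get
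$$\mathbb E\,D_{s^m}(x,K)=O(\sqrt K)\quad\text{uniformly in }N.$$

**Step 2: other bases.** Let $r$ be a base that is not a power of $s$, and put $q=s^p$. Since $s$ is not a perfect power, $\alpha=\log_qr$ is irrational. Write $\widehat\nu_N(u)=\mathbb E\,e(ux)$. We claim that
$$\sum_{k<K}|\widehat\nu_N(vr^k)|=o(K)\quad\text{uniformly in $N$ and in $v\ge1$.}\tag{5}$$

Fix $\ell\ge1$. With $\{\theta\}$ denoting the fractional part, put
$$\phi(y)=\frac1s\sum_{d=0}^{s-1}e(dy),\qquad P(y)=\prod_{i=1}^{\ell}\phi(q^iy/s),\qquad F(\theta)=\bigl|P(q^{\{\theta\}})\bigr|.$$
The function $P$ is the average of $s^\ell$ exponentials with distinct integer frequencies, so $\int_0^1|P|^2=s^{-\ell}$. By Cauchy–Schwarz,
$$\int_0^1F=\int_1^q\frac{|P(y)|}{y\log q}\,dy\le q\,s^{-\ell/2}.$$

By independence, $\widehat\nu_N(u)=\prod_{j\ge1}\mathbb E\,e(ux_js^{-j})$, and every factor has modulus at most 1. Suppose $u\ge q^\ell$, and write $u=q^ay$ with $a\ge\ell$ an integer and $1\le y<q$. For $1\le i\le\ell$, the position $j=p(a-i)+1$ is not a multiple of $p$. Its digit is therefore uniform, and its factor is $\phi(q^iy/s)$. Keeping only these factors gives
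$$|\widehat\nu_N(u)|\le|P(y)|=F(\log_qu).$$

Thus $|\widehat\nu_N(vr^k)|\le F(\log_qv+k\alpha)$ for all $k\ge\ell/\alpha$. By the uniform convergence noted after (1), the sum in (5) is at most $qs^{-\ell/2}K+o(K)$, uniformly in $N$ and $v$. Since $\ell$ is arbitrary, (5) follows.

For each integer $h\ge1$, expanding the square and using (5) gives
$$\mathbb E\,\Bigl|\sum_{k<K}e(hr^kx)\Bigr|^2\le K+2\sum_{i=1}^{K-1}\sum_{k<K}\bigl|\widehat\nu_N\bigl(h(r^i-1)r^k\bigr)\bigr|=o(K^2),$$
uniformly in $N$. Now apply (1) to the points $y_k=r^kx$ and the indicator of $[d/r,(d+1)/r)+\mathbb Z$, for each digit $d$. Taking expectations, we obtain $\mathbb E\,D_r(x,K)=o(K)$ uniformly in $N$.

**Step 3: the maximum.** Let $r$ be good. By Steps 1 and 2, $\mathbb E\,D_r(x,K)=o(K)$ uniformly in $N$. Since $D_r(x,K)$ is 1-Lipschitz in $K$, for every integer $A\ge1$ we have
$$\max_{K\le L}D_r(x,K)\le\frac LA+\sum_{i=1}^AD_r\bigl(x,\lfloor iL/A\rfloor\bigr).$$
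The right side has expectation $L/A+o(L)$, uniformly in $N$. Since $A$ is arbitrary, (c) follows. ∎

## 4. Proof of the theorem

If no base is bad, then (2) and the Borel–Cantelli lemma show that $\lambda$-almost every number lies in $X$. Otherwise, let $b_1,b_2,\dots$ be a sequence of bad bases in which every bad base occurs infinitely often. Fix $0<\varepsilon<1/2$. For each bad base $b$, let $\eta_b$ and $g_{b,N}$ be given by the Proposition.

**The measure.** For $t,N\ge1$, let $G_{t,N}$ be the set of $x\in[0,1)$ such that
$$D_{b_t}(x,2N)\ge\eta_{b_t}N\qquad\text{and}\qquad\max_{K\le tN}D_r(x,K)\le\frac N{t^2}\quad\text{for all good }r\le t.\tag{6}$$
This set is a finite union of intervals. Put $\tilde g_{t,N}=g_{b_t,N}\mathbf 1_{G_{t,N}}$.

Fix $t$ and let $N\to\infty$. By (b), (c) and Markov's inequality, the integral of $g_{b_t,N}$ outside $G_{t,N}$ tends to 0. Together with (a), this gives $\int_I\tilde g_{t,N}\to|I|$ uniformly in $I$. By linearity, $\int_If\tilde g_{t,N}\to\int_If$ uniformly in $I$, for every step function $f$.

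Starting from $f_0=1$ and $N_0=2$, we can therefore choose successively $N_t\ge2N_{t-1}$ so large that the step function $f_t=f_{t-1}\,\tilde g_{t,N_t}$ satisfies
$$\Bigl|\int_If_t-\int_If_{t-1}\Bigr|\le2^{-N_{t-1}}\quad\text{for all }I.\tag{7}$$
The functions $y\mapsto\int_0^yf_t$ then converge uniformly to a continuous nondecreasing function. It is the distribution function of a finite measure $\mu$ without atoms, and summing (7) gives
$$\Bigl|\mu(I)-\int_If_t\Bigr|\le2\cdot2^{-N_t}\quad\text{for all $I$ and all }t\ge0.\tag{8}$$
Taking $t=0$ shows that $\mu([0,1))\ge1/2$. The complement of $G_{t,N_t}$ is a finite union of intervals on which $f_t,f_{t+1},\dots$ all vanish. Hence *$\mu$-almost every $x$ lies in every $G_{t,N_t}$.*

**The mass bound.** By (a), $f_t\le2^{\varepsilon(N_1+\dots+N_t)}\le4^{\varepsilon N_t}$. If $|I|\ge2^{-N_{t+1}}$, then (a) also gives $\int_I\tilde g_{t+1,N_{t+1}}\le2|I|$. So, by (8),
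$$\mu(I)\le\int_If_{t+1}+2|I|\le4\cdot4^{\varepsilon N_t}|I|\qquad\text{whenever }|I|\ge2^{-N_{t+1}}.\tag{9}$$

**Bad bases.** Let $b$ be bad. By (6), $\mu$-almost every $x$ satisfies $D_b(x,2N_t)\ge\eta_bN_t$ for the infinitely many $t$ with $b_t=b$. Such an $x$ is not simply normal to base $b$.

**Good bases.** Let $r$ be good, let $\delta>0$, and put $B_K=\{x:D_r(x,K)>\delta K\}$. The sequence $N_t/t$ is nondecreasing and tends to infinity. So each large $K$ determines an index $t=t(K)$ with
$$\frac{N_t}t\le K<\frac{N_{t+1}}{t+1},$$
and $t(K)\to\infty$. Let $K$ be so large that $t\ge\max(r,1/\delta)$. There are two cases.

* If $K\le tN_t$, then (6) gives $D_r(x,K)\le N_t/t^2\le K/t\le\delta K$ for $\mu$-almost every $x$. So $\mu(B_K)=0$.
* If $K>tN_t$, note that $B_K$ is a disjoint union of intervals of length $r^{-K}\ge2^{-tK}\ge2^{-N_{t+1}}$. By (9) and (2),
$$\mu(B_K)\le4\cdot4^{\varepsilon N_t}\lambda(B_K)\le8r\,4^{K/t}\exp(-2\delta^2K).$$

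Since $t(K)\to\infty$, it follows that $\sum_K\mu(B_K)<\infty$. By the Borel–Cantelli lemma, applied with $\delta=1,\frac12,\frac13,\dots$, $\mu$-almost every $x$ is simply normal to base $r$.

There are only countably many bases, so $\mu$-almost every $x$ lies in $X$. Hence $\mu(X)\ge1/2$.

**Dimension.** Given an interval with $0<|I|\le2^{-N_1}$, choose $t$ with $2^{-N_{t+1}}<|I|\le2^{-N_t}$. Then (9) gives $\mu(I)\le4|I|^{1-2\varepsilon}$. By the mass distribution principle, $\dim_HX\ge1-2\varepsilon$. Since $\varepsilon$ can be arbitrarily small, $\dim_HX=1$. ∎
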